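\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry,enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\codim}{codim}
\newcommand{\dto}{\dashrightarrow}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\geta}{{\bar\eta}}

\title[Cones of divisors via section rings]{Cones of divisors in a family of Fano type varieties via section rings}
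\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J45, 14E30}
\keywords{Fano type variety, section ring, cones of divisors, Mori chamber decomposition}

\begin{document}

\begin{abstract}
Choi, Li and Zhou proved that N\'eron-Severi spaces, the nef, effective and movable cones, and Mori chamber decompositions are generically constant in families of Fano type varieties, up to a generically finite base change. We give a short proof of their theorem. All the cones and chambers are read off from one finite stratification of the spectrum of a section ring, so their invariance follows from generic flatness. The results on the minimal model program in a family and on boundedness are then obtained as consequences.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The ground field is $\bC$.

The birational geometry of a Fano type variety is governed by finitely many polyhedral cones in its N\'eron-Severi space. In moduli problems one needs to know that these cones stay fixed when the variety moves in a family, at least over an open subset of the base. Usually only a dense set of fibers is known to be of Fano type. The purpose of this note is to give a short proof of the following theorem of Choi, Li and Zhou \cite[Theorem 1.5]{CLZ25}.

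\begin{theorem}\label{thm: main}
Let $f\colon X\to T$ be a projective fibration, and let $S\subset T$ be a Zariski dense set of points whose fibers are of Fano type. Assume one of the following:
\begin{enumerate}[label=\textup{(\roman*)}]
\item for all $s\in S$, the fiber $X_s$ is klt and $-K_{X_s}$ is nef and big;
\item $S$ is the complement of countably many proper closed subsets;
\item there is an integer $n$ such that $X_s$ has a klt $n$-complement for all $s\in S$.
\end{enumerate}
Then the following hold.
\begin{enumerate}
\item Suppose that $N^1(X/T)\to N^1(X_t)$ is onto for very general $t$. Then there is a non-empty open set $T_0\subset T$ such that, for every $t\in T_0$, the restriction
\[
N^1(X_{T_0}/T_0)\longrightarrow N^1(X_t)
\]
is an isomorphism which identifies the effective cones, the nef cones, the movable cones and the Mori chamber decompositions of the two sides.
\item Without the surjectivity assumption, the same conclusion holds after a dominant generically finite base change.
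\end{enumerate}
\end{theorem}

Neither $X$ nor its fibers are assumed to be $\bQ$-factorial or $\bQ$-Gorenstein. The terminology is recalled in Section \ref{sec: pre}.

The proof has three steps. First, a simultaneous log resolution shows that the geometric generic fiber is of Fano type. Second, line bundles on a fiber deform because $H^2(X_t,\mO_{X_t})=0$, and this gives the invariance of $N^1$. Third, we choose a lattice $\Lambda$ of Cartier divisors with $\Lambda_\bR=N^1(X/T)$ and consider
\[
Z=\Spec\bigoplus_{L\in\Lambda}H^0(X,L)\longrightarrow T .
\]
Functions on a normal variety extend across codimension two, so the formation of $Z$ commutes with passing to a general fiber. The cones and the chambers depend only on the strata of $Z$ cut out by a finite set of generators, and generic flatness of these strata finishes the proof.

We compare this with the earlier arguments. The proof in \cite{CLZ25} uses the boundedness of complements \cite{Bir19} to reach the Fano type property, Thom's isotopy lemmas and Hilbert schemes for $N^1$, an induction on the base for nef cones, and a step-by-step comparison of minimal model programs for the remaining cones. That theory is extended to Morrison-Kawamata dream spaces in \cite{CLLZ25}. None of these arguments is needed here. The closest precedent for our approach is due to Hacon and Xu \cite[Lemma 2.7, Proposition 2.8]{HX15}, who treat movable cones and their chambers after a base change, when the geometric generic fiber is of Fano type. They also lift sections from fibers. They do so by the invariance of log plurigenera, and they pass to a $\bQ$-factorialization and quote \cite{dFH11} for $N^1$. Once the geometric generic fiber is known to be of Fano type, our only deep input is finite generation \cite{BCHM10}. The invariance of log canonical volumes \cite{HMX13} is used once, to check a bigness condition in case (iii), as invariance of log plurigenera is used in \cite{HX15} and \cite{CLZ25}.

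Several of the ideas are borrowed. The description of Mori chambers by geometric invariant theory is due to Hu and Keel \cite{HK00}; see \cite{Oht20} for the relative theory. The orbit cone formalism and the codimension two property of $Z$ come from the theory of Cox rings \cite{BH06, ADHL15}. We prove the relative, non-$\bQ$-factorial statements that we need. Flat families of Cox rings appear in \cite{dFH11, Tot12} for terminal Fano varieties, and the lifting of line bundles goes back to Grothendieck. Very general fibers are compared with the geometric generic fiber in a similar setting in \cite{LN26}. We do not address whether (i)--(iii) can be dropped; see \cite[Question 1.1]{CLZ25} and \cite{Kim25}.

In \cite{CLZ25}, Theorem \ref{thm: main} is deduced from the uniform behavior of the minimal model program (MMP). We obtain that result, \cite[Theorem 1.6]{CLZ25}, afterwards.

\begin{theorem}\label{thm: mmp}
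Let $f$ be as in Theorem \ref{thm: main}. After a dominant generically finite base change and shrinking $T$, the following hold for all open sets $U\subset T$ and all $t\in U$.
\begin{enumerate}
\item The map $Y\mapsto Y_t$ is a bijection from the birational contractions of $X_U$ over $U$ to those of $X_t$, both taken up to isomorphism. These sets are finite.
\item For each such $Y$, the N\'eron-Severi spaces, nef cones and Mori cones of $Y/U$ and $Y_t$ are identified. Push-forward of $\bR$-Cartier divisors by a birational contraction between two of these models commutes with restriction, up to $\bR$-linear equivalence.
\item For every $\bR$-Cartier divisor $D$ on $X_U$, restriction is a bijection from the partial $D$-MMPs over $U$ to the partial $D|_{X_t}$-MMPs. It preserves the type of each step.
\end{enumerate}
\end{theorem}

The paper is arranged as follows. Section \ref{sec: pre} fixes the notation and lists the results we quote. Sections \ref{sec: FT}, \ref{sec: NS} and \ref{sec: cones} prove Theorem \ref{thm: main}. Section \ref{sec: mmp}, which is not needed for that proof, contains Theorem \ref{thm: mmp}, its application to boundedness, and an example.

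\section{Preliminaries}\label{sec: pre}

We follow \cite{KM98} for singularities of pairs. Points are closed unless we say otherwise. A \emph{fibration} is a projective surjective morphism $g\colon V\to B$ of normal varieties with $g_*\mO_V=\mO_B$. We call $\Delta\ge0$ a \emph{log Fano boundary} if $(V,\Delta)$ is klt and $-(K_V+\Delta)$ is $g$-ample. If one exists, then one exists with rational coefficients, and $V$ is \emph{of Fano type} over $B$. A \emph{klt $n$-complement} of a projective variety $V$ is a member $G\in|-nK_V|$ with $(V,\frac1nG)$ klt.

The cones $\Eff(V/B)$, $\Nef(V/B)$ and $\Mov(V/B)$ in the real vector space $N^1(V/B)$ are generated by the Cartier divisors which are, respectively, effective, nef and movable over $B$. A \emph{birational contraction} is a birational map $\phi\colon V\dto Y$ over $B$, with $Y$ normal and projective over $B$, whose inverse contracts no divisor. It is a \emph{small modification} if $\phi$ contracts no divisor either. In that case we put
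\[
\sigma_Y=\{D\in N^1(V/B)\mid \phi_*D \text{ is $\bR$-Cartier and nef over }B\}.
\]
For $V$ of Fano type over $B$, the Mori chamber decomposition is defined in \cite{CLZ25} by the covering
\begin{equation}\label{eq: MCD}
\Mov(V/B)=\bigcup_Y\sigma_Y,
\end{equation}
where $Y$ runs through the small modifications reached by a partial MMP. A partial MMP may stop at any stage, including the target of a flipping contraction, and may end with the morphism defined by a nef and big divisor. As usual, the \emph{decomposition} is the subdivision given by \eqref{eq: MCD}, that is, the collection of the cones $\sigma_Y$ and their faces. The models $Y$ themselves are compared in Theorem \ref{thm: mmp}; see also Remark \ref{rem: example}.

\subsection{Fano type varieties}
Let $g\colon V\to B$ be a fibration over an affine base, with a rational log Fano boundary $\Delta$. We use three standard facts.
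\begin{enumerate}[label=(F\arabic*)]
\item The cone $\Nef(V/B)$ is rational polyhedral, and nef Cartier divisors are semiample. In particular, a numerically trivial Cartier divisor has a multiple pulled back from $B$. Also $R^ig_*\mO_V=0$ for $i>0$. These are the cone, base-point free and vanishing theorems \cite{KMM87}.

\item Every birational contraction $Y$ of $V$ is of Fano type over $B$. Indeed, let $H\geq0$ be ample on $Y$. As $-(K_V+\Delta)$ is ample, there is a klt pair $(V,\Theta)$ with $K_V+\Theta\sim_\bQ0$ such that $\Theta$ contains the strict transform of $\epsilon H$ for some $\epsilon>0$. Then $\phi_*\Theta-\epsilon H$ is a log Fano boundary.

\item Let $L_1,\dots,L_\rho$ be Cartier divisors. After replacing them by positive multiples, the $\mO(B)$-algebra $\bigoplus_{a\in\bZ^\rho}H^0(V,\sum a_iL_i)$ is finitely generated. Indeed, by \cite[Corollary 1.1.9]{BCHM10}, finitely many klt $\bQ$-divisors $K_V+\Delta_j$, whose boundaries contain a common ample $\bQ$-divisor, have a finitely generated multigraded section ring. For small rational $\epsilon>0$, the divisors $\pm\epsilon L_i$ are $\bQ$-linearly equivalent to such divisors, since $\pm\epsilon L_i-(K_V+\Delta)$ is ample.
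\end{enumerate}

\subsection{Families}
For a fibration $f\colon X\to T$, write $K=\bC(T)$ and let $X_\geta$ be the geometric generic fiber. We freely use spreading out, generic flatness, and the constructibility of fiber dimension, geometric normality and geometric integrality \cite[\S\S6.9, 8, 9]{EGAIV}. In particular, \emph{we always shrink $T$ so that it is smooth and affine, and $f$ is flat with normal integral fibers}. A dominant base change to a smooth variety is then again a fibration, and the preimage of a dense subset of $T$ is dense. We quote two more results.
\begin{enumerate}[label=(F\arabic*),start=4]
\item For very general $t\in T$, some field isomorphism $\bC\simeq\overline K$ carries $X_t$ to $X_\geta$ \cite[Lemma 2.1]{Via13}.
\item Let $W\to T$ be a smooth fibration, and let $(W,\Theta)$ be a klt pair with rational coefficients which has simple normal crossings over $T$. Then the volume of $K_{W_t}+\Theta_t$ does not depend on $t$ \cite[Theorem 1.8(3)]{HMX13}.
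\end{enumerate}

\section{From a dense set of fibers to a Fano type family}\label{sec: FT}

\begin{proposition}\label{prop: FT}
Let $f$ be as in Theorem \ref{thm: main}. After shrinking $T$, the variety $X$ is of Fano type over $T$, and every fiber is of Fano type.
\end{proposition}

\begin{proof}
It is enough to prove that $X_\geta$ is of Fano type. Indeed, the average of the Galois conjugates of a rational log Fano boundary on $X_\geta$ is a log Fano boundary defined over $K$. It spreads out, along with a log resolution, over an open subset of $T$.

By (F4), $X_\geta$ is of Fano type if and only if the very general fiber is. This settles case (ii). It also allows us to make dominant base changes in the other two cases.

Given a $\bQ$-divisor $\Theta\ge0$ on $X$, we may spread out a log resolution of $(X_\geta,\Theta_\geta)$. After a generically finite base change and shrinking, this gives $h\colon W\to X$ and a reduced divisor $E=\sum E_i$ with simple normal crossings over $T$. Every $h_t$ is a log resolution of $(X_t,\Theta_t)$, and the $E_{i,t}$ are precisely its exceptional prime divisors and the strict transforms of the components of $\Theta_t$.

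\smallskip
\emph{Case} (i). Take such a resolution with $\Theta=0$, and fix $s\in S$. Write $h_s^*K_{X_s}=K_{W_s}+\sum a_iE_{i,s}$, where $a_i<1$, and put
\[
\Gamma=\sum a_iE_i,\qquad M=-(K_W+\Gamma).
\]
Then $M$ is nef and big on $W_s$. Since ampleness is open and intersection numbers are constant, $M$ is nef and big on $W_\geta$.

We now work over $\overline K$. Let $H$ be ample on $X_\geta$. By Kodaira's lemma and Bertini's theorem, there are a rational $\delta>0$ and an effective $F\sim_\bQ M-\delta h^*H$ such that $(W_\geta,\Gamma+F)$ is sub-klt. As $\Gamma$ is exceptional and $K_{W_\geta}+\Gamma+F\sim_\bQ-\delta h^*H$, we get
\[
K_{X_\geta}+h_*F\sim_\bQ-\delta H,\qquad K_{W_\geta}+\Gamma+F=h^*(K_{X_\geta}+h_*F).
\]
Thus $h_*F$ is a log Fano boundary.

\smallskip
\emph{Case} (iii). Shrink $T$ so that $f_*\mO_X(-nK_X)$ is locally free with fibers $H^0(X_t,-nK_{X_t})$. The given complements are points of the associated bundle of projective spaces. Since $S$ is dense, some irreducible component of the closure of these points dominates $T$. Base change to this component and shrink. The universal divisor, divided by $n$, is then a $\bQ$-divisor $\Theta\ge0$ such that $K_X+\Theta\sim_\bQ0$ and $(X_s,\Theta_s)$ is klt for a dense set of points $s$ with $X_s$ of Fano type.

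Take a resolution of $(X,\Theta)$ as above, and fix one such $s$. Write $K_W+\Gamma=h^*(K_X+\Theta)$. Restricting to $W_s$ shows that the coefficients of $\Gamma$ are less than some rational $c\in(0,1)$. Hence every $(X_t,\Theta_t)$ is klt. Moreover,
\[
K_W+cE\sim_\bQ cE-\Gamma,
\]
and the right side is effective with support $E$. By (F5), the bigness of $E_t$ does not depend on $t$.

Now $E_t$ is big if and only if
\begin{equation}\label{eq: big}
\Theta_t\sim_\bQ A+F\quad\text{for some ample $\bQ$-divisor $A$ and some $F\geq 0$ on $X_t$.}
\end{equation}
Indeed, \eqref{eq: big} makes $mE_t-h_t^*A$ effective up to $\bQ$-linear equivalence for $m\gg0$. The converse follows by applying Kodaira's lemma to $E_t$ and pushing forward. Condition \eqref{eq: big} holds at $s$, because $\Theta_s\sim_\bQ-K_{X_s}$ and $X_s$ is of Fano type. So it holds at every $t$. The divisor $F-\Theta_t\sim_\bQ-A$ is $\bQ$-Cartier, and therefore $(1-\epsilon)\Theta_t+\epsilon F$ is a log Fano boundary on $X_t$ for small $\epsilon>0$.
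\end{proof}

\section{Deformation of line bundles and their sections}\label{sec: NS}

\subsection{Deformation of line bundles}

\begin{proposition}\label{prop: NS}
Let $f\colon X\to T$ be a flat fibration with integral fibers over a smooth base. Assume that $H^2(X_t,\mO_{X_t})=0$ for all $t$. The following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $N^1(X/T)\to N^1(X_t)$ is onto for very general $t$;
\item $N^1(X/T)\to N^1(X_\geta)$ is onto;
\item $N^1(X/T)\to N^1(X_U/U)\to N^1(X_t)$ are isomorphisms for all open $U\subset T$ and all $t\in U$.
\end{enumerate}
These conditions hold after a dominant generically finite base change and shrinking.
\end{proposition}

\begin{proof}
A line bundle $L$ on an integral projective variety is numerically trivial if and only if $\chi(L^{\otimes m}(k))=\chi(\mO(k))$ for all $m,k$ \cite[Theorem 9.6.3]{Kle05}. Hence numerical triviality on one geometric fiber implies it on all geometric fibers, both for $f$ and for any base change of $f$ to a connected Noetherian scheme. In particular, all the maps in the statement are injective. Since $\dim N^1(X_t)=\dim N^1(X_\geta)$ for very general $t$ by (F4), we get (a)$\Rightarrow$(b). The implication (c)$\Rightarrow$(a) is trivial.

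Assume (b), and let $L$ be a line bundle on any fiber $X_t$. Let $(\widehat\mO,\mathfrak m)$ be the completion of $\mO_{T,t}$. The obstructions to lifting $L$ to the successive thickenings of $X_t$ lie in
\[
H^2(X_t,\mO_{X_t})\otimes\mathfrak m^k/\mathfrak m^{k+1}=0.
\]
By Grothendieck's existence theorem \cite[5.1.4]{EGAIII}, $L$ extends to a line bundle $\widehat L$ on $X\times_T\Spec\widehat\mO$. An algebraic closure $\Omega$ of the fraction field of $\widehat\mO$ contains $\overline K$, and $N^1$ does not change under extensions of algebraically closed fields. So (b) gives $m>0$ and a line bundle $M$ on $X$ with $\widehat L^{\otimes m}\equiv M$ on $X_\Omega$. By the first paragraph, $L^{\otimes m}\equiv M|_{X_t}$. This proves (c).

Finally, finitely many line bundles span $N^1(X_\geta)$. They are defined over a finite extension of $K$, and spreading them out gives (b).
\end{proof}

\subsection{Deformation of sections}
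Let $V\to B$ be a fibration over an affine base. Let $\Lambda$ be a finitely generated group of Cartier divisors on $V$ which contains an ample divisor. Put
\[
R=\bigoplus_{L\in\Lambda}H^0(V,L),\qquad Z=\Spec R,\qquad \widehat V=\Spec_V\bigoplus_{L\in\Lambda}\mO_V(L).
\]
The variety $\widehat V$ is a torus bundle over $V$, so it is normal. Hence $R=\mO(\widehat V)$ is a normal domain. We assume that $R$ is finitely generated over $\mO(B)$.

\begin{lemma}\label{lem: codim}
The natural map $\widehat V\to Z$ is an open immersion, and its complement has codimension at least two.
\end{lemma}

\begin{proof}
Cover $V$ by affine open sets $\{s\neq0\}$, where $s$ is a section of an ample member of $\Lambda$. The preimage of such a set in $\widehat V$ is affine with coordinate ring $R[1/s]$. This gives the open immersion. Suppose that the complement contains a prime divisor $P$. As $Z$ is normal and affine, some global section of $\mO_Z(P)$ has a pole along $P$. This section is regular on $\widehat V$, contradicting $\mO(\widehat V)=R$.
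\end{proof}

\begin{proposition}\label{prop: sections}
After shrinking $B$, restriction gives an isomorphism
\[
R\otimes_{\mO(B)}\bC(b)\simeq\bigoplus_{L\in\Lambda}H^0(V_b,L|_{V_b})\qquad\text{for every }b\in B.
\]
\end{proposition}

\begin{proof}
The generic fiber of $Z\to B$ is normal, hence geometrically normal. It is geometrically integral, because it has a dense open subset which is a torus bundle over the generic fiber of $V$. By Lemma \ref{lem: codim}, we may thus shrink $B$ so that every $Z_b$ is a normal variety in which $\widehat V_b$ has complement of codimension at least two. Then $\mO(Z_b)=\mO(\widehat V_b)$, which is the assertion.
\end{proof}

\section{Deformation of cones and of Mori chambers}\label{sec: cones}

\subsection{Cones in terms of strata}\label{subsec: strata}
Let $V$ be of Fano type over an affine base $B$, which may be a point. Keep the notation $\Lambda,R,Z,\widehat V$, with $R$ finitely generated, and assume that $\Lambda_\bR\to N^1(V/B)$ is an isomorphism. By (F1), every Cartier divisor on $V$ is $\bQ$-linearly equivalent over $B$ to an element of $\Lambda_\bQ$.

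Choose homogeneous generators $x_1,\dots,x_r$ of $R$ over $\mO(B)$. For $I\subset\{1,\dots,r\}$ put
\[
Z_I=\{z\in Z\mid x_i(z)\neq0\iff i\in I\},\qquad C_I=\sum_{i\in I}\bR_{\geq0}\deg x_i\subset\Lambda_\bR .
\]
Every homogeneous element of $R$ is an $\mO(B)$-linear combination of monomials of the same degree. So for $D\in\Lambda_\bQ$ and any point $z\in Z_I$, closed or not,
\begin{equation}\label{eq: orbit}
D\in C_I\iff s(z)\neq0\text{ for some $m>0$ and some }s\in R_{mD}.
\end{equation}

\begin{lemma}\label{lem: cones}
With $I$ running over the subsets for which $Z_I\neq\emptyset$, we have
\[
\Eff(V/B)=\bigcap_{\codim Z_I=0}C_I,\qquad
\Mov(V/B)=\bigcap_{\codim Z_I\leq1}C_I,\qquad
\Nef(V/B)=\bigcap_{Z_I\cap\widehat V\neq\emptyset}C_I .
\]
\end{lemma}

\begin{proof}
All these cones are generated by their rational points, so let $D\in\Lambda_\bQ$. By \eqref{eq: orbit}, the preimage in $\widehat V$ of the stable base locus of $D$ is
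\[
\bigcup_{D\notin C_I}Z_I\cap\widehat V.
\]
The class $D$ lies in the effective, movable or nef cone exactly when this set has codimension at least one, has codimension at least two, or is empty, respectively. The last case uses (F1). In the first two cases, Lemma \ref{lem: codim} allows us to replace $Z_I\cap\widehat V$ by $Z_I$.
\end{proof}

For a rational class $D\in\Eff(V/B)$, put
\[
\lambda(D)=\bigcap_{Z_I\neq\emptyset,\ D\in C_I}C_I .
\]
By \eqref{eq: orbit}, the $C_I$ with $Z_I\ne\emptyset$ are the orbit cones of the torus action on $Z$. For any torus acting on an affine variety, the cones $\lambda(D)$ form a fan, provided that one allows cones containing lines \cite[Theorem 2.11]{BH06}. Denote this fan by $\Sigma$.

\begin{lemma}\label{lem: chambers}
Let $\phi\colon V\dto Y$ be a small modification over $B$. Then $\sigma_Y=\lambda(D)$ for every rational $D$ in the relative interior of $\sigma_Y$. Consequently, the Mori chamber decomposition consists of the cones of $\Sigma$ contained in $\Mov(V/B)$.
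\end{lemma}

\begin{proof}
By (F1) and (F2), the cone $\sigma_Y$ is rational polyhedral, and its rational points are semiample on $Y$. It suffices to compare the rational points of $\sigma_Y$ and $\lambda(D)$. We identify $R_L$ with $H^0(Y,\phi_*L)$.

Let $D'\in\sigma_Y$ be rational. As $D$ is in the relative interior, we may rescale $D$ and $D'$ so that $D'$ and $D-D'$ lie in $\Lambda$ and are Cartier and base-point free on $Y$. The products $su$, with $s\in R_{D'}$ and $u\in R_{D-D'}$, then have no common zero on $Y$. The morphism $Y\to\Proj\bigoplus_{m\geq0}R_{mD}$ is surjective, so they have no common zero on its target either. Thus every $v\in R_{mD}$ with $m>0$ has a power in the ideal they generate. Now let $z\in Z_I$ with $D\in C_I$. By \eqref{eq: orbit}, some such $v$ does not vanish at $z$. Hence some $s\in R_{D'}$ does not vanish at $z$, and $D'\in C_I$. This shows that $D'\in\lambda(D)$.

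Conversely, let $D'\in\lambda(D)$ be rational, and let $y\in Y$. Let $\mathfrak p_L\subset R_L$ consist of zero and of the sections whose divisor on $Y$ contains $y$. This is a submodule: it consists of the sections vanishing at $y$ if $\phi_*L$ is Cartier at $y$, and it is all of $R_L$ otherwise. A product of homogeneous elements lies in $\mathfrak p=\bigoplus\mathfrak p_L$ if and only if one of the factors does. Since $\Lambda$ is torsion free and $1\notin\mathfrak p$, it follows that $\mathfrak p$ is a prime ideal. It is therefore a point of some $Z_I$. As $D$ is semiample on $Y$, \eqref{eq: orbit} gives $D\in C_I$, and so $D'\in C_I$. By \eqref{eq: orbit} again, a positive multiple of $\phi_*D'$ is linearly equivalent to an effective divisor which avoids $y$. This holds for all $y$, so $\phi_*D'$ is $\bQ$-Cartier and nef. Thus $D'\in\sigma_Y$.

We have shown that the cones in \eqref{eq: MCD}, and hence their faces, belong to $\Sigma$. On the other hand, a cone of $\Sigma$ contained in $\Mov(V/B)$ has a relative interior point in some $\sigma_Y$ of \eqref{eq: MCD}. It is then a face of $\sigma_Y$.
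\end{proof}

\subsection{Strata in a family}

\begin{proof}[Proof of Theorem \ref{thm: main}]
By Proposition \ref{prop: FT}, we may assume that $X/T$ and all its fibers are of Fano type. Then $H^2(X_t,\mO_{X_t})=0$ for all $t$. By Proposition \ref{prop: NS}, part (2) reduces to part (1), and in part (1) the map $N^1(X/T)\to N^1(X_t)$ is an isomorphism for every $t$. This remains true when $T$ is shrunk.

Apply Section \ref{subsec: strata} to $X/T$. Thus choose $\Lambda$ with $\Lambda_\bR=N^1(X/T)$ and $R$ finitely generated, as we may by (F3), and choose generators $x_i$. Shrink $T$ as in Proposition \ref{prop: sections}. For the fiber $X_t$, use the restrictions of $\Lambda$ and of the $x_i$. The cones $C_I$ are then the same for $X/T$ and for $X_t$, and the varieties $Z$, $\widehat X$ and $Z_I$ attached to $X_t$ are the fibers over $t$ of those attached to $X/T$.

Shrink $T$ once more, so that every irreducible component of the finitely many sets $Z_I$ and $Z_I\cap\widehat X$, with its reduced structure, is flat and surjective over $T$. Let $t\in T$. Then $(Z_I)_t$ is non-empty if and only if $Z_I$ is, it has the same codimension, and it meets $\widehat X_t$ if and only if $Z_I$ meets $\widehat X$. By Lemmas \ref{lem: cones} and \ref{lem: chambers}, the three cones and the Mori chamber decomposition are the same for $X/T$ and for $X_t$.
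\end{proof}

\section{MMP in a family and boundedness}\label{sec: mmp}

The \emph{ample model} of $D\in\Lambda$ is $\Proj\bigoplus_{m\ge0}R_{mD}$. By Proposition \ref{prop: sections}, a single shrinking of the base makes all ample models commute with restriction to fibers. We use this to compare the birational models.

\begin{proof}[Proof of Theorem \ref{thm: mmp}]
We may assume that $X/T$ and its fibers are of Fano type.

Step 1. We construct a fiberwise small $\bQ$-factorialization. Take a small $\bQ$-factorialization of $X_\geta$ \cite[Corollary 1.4.3]{BCHM10}, a resolution of it, and Cartier divisors $L_i$ forming a basis of its N\'eron-Severi space. After a base change and shrinking, these spread out to morphisms $W\to X'\to X$ and Cartier divisors $L_i$ on $X'$. We may assume that each $X'_t\to X_t$ is a small modification, that each $W_t\to X'_t$ is a resolution, and that the exceptional prime divisors of $W_\geta\to X'_\geta$ spread out to divisors $E_j$ which are exceptional on all fibers.

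The $E_j$ and the pull-backs of the $L_i$ span $N^1(W_\geta)$. Since $X_t$ has rational singularities, $H^1(W_t,\mO_{W_t})=H^2(W_t,\mO_{W_t})=0$. By Proposition \ref{prop: NS}, the same divisors span $N^1(W_t)_\bQ=\operatorname{Pic}(W_t)_\bQ$. Pushing forward shows that $X'_t$ is $\bQ$-factorial. The variety $X'$ is also $\bQ$-factorial: the $L_i$ span the rational class group of its generic fiber, and its vertical prime divisors are pulled back from $T$.

Step 2. We prove (1). Here we may replace $X$ by $X'$, to which the proof of Theorem \ref{thm: main} applies. On a $\bQ$-factorial variety of Fano type over a base, the birational contractions are exactly the ample models of big divisors. Indeed, such ample models are birational contractions by \cite[Theorem 1.2]{BCHM10}. Conversely, by the negativity lemma, a birational contraction is the ample model of the pull-back of an ample divisor.

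The big classes are the same for $X/T$, $X_U/U$ and $X_t$. So the birational contractions of $X_U/U$ and of $X_t$ are precisely the restrictions of the ample models $Y_D$ of the big classes $D\in\Lambda$. By \eqref{eq: orbit}, $Y_D$ is the good quotient of the open set $\bigcup_{D\in C_I}Z_I$ by the torus, so there are finitely many $Y_D$. After shrinking $T$, the birational map between any two of them is either an isomorphism, or an isomorphism on no fiber. This proves (1).

Step 3. We prove (2). Let $Y$ be one of these models. The rational class group of $Y_\geta$ is spanned by the push-forwards of the $L_i$, which are defined over $K$. Hence $N^1(Y/T)\to N^1(Y_\geta)$ is onto after shrinking $T$. By (F2), Proposition \ref{prop: NS} and Theorem \ref{thm: main}(1) apply to $Y$. They identify the N\'eron-Severi spaces and the nef cones; note that a class which is nef over $U$ is nef on $Y_t$, hence nef over $T$. The Mori cones are the duals of the nef cones. By (F1), the assertion on push-forwards need only be checked on a basis of each $N^1(Y/T)$. There are finitely many maps and basis elements, so it holds after shrinking $T$.

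Step 4. We prove (3). Let $Y$ be any of the models; the original $X$ is one of them. The contractions of $Y_U/U$ and of $Y_t$ correspond to the faces of their common nef cone. The contraction of a face is given by the ample model of a rational class $A$ in its relative interior. It therefore commutes with restriction, by Proposition \ref{prop: sections} applied to $Y$. There are finitely many contractions, so after shrinking $T$ each has the same type on $Y$ and on all fibers. Being extremal and being $D$-negative are numerical conditions.

If the contraction is birational, extremal and $D$-negative, the next model of the MMP is the ample model of $A+\epsilon D'$. Here $D'$ is any rational class which is negative on the contracted ray, and $\epsilon>0$ is small and rational. This model also commutes with restriction, and by (2) so does the transform of $D$. Induction on the number of steps proves (3).
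\end{proof}

We recover \cite[Theorem 1.7]{CLZ25}; compare \cite{HX15}.

\begin{corollary}
Let $X\to T$ be a projective morphism of varieties whose closed fibers are all of Fano type. Then the birational contractions of these fibers form a bounded set of varieties.
\end{corollary}

\begin{proof}
By Theorem \ref{thm: mmp}(1), the birational contractions of the fibers over a dense open subset of $T$ occur in finitely many families. Apply Noetherian induction to the complement.
\end{proof}

\begin{remark}\label{rem: example}
After a base change, Theorem \ref{thm: mmp} matches the terms of \eqref{eq: MCD} one by one. Under the hypothesis of Theorem \ref{thm: main}(1) alone this is impossible, so the decomposition there has to be read as a subdivision.

To see this, consider the eight points $(0,0)$, $(0,1)$, $(\pm1,2)$, $(\pm1,3)$, $(\pm1,5)$. Take a polynomial ring with two variables of degree $(x,y,1)$ for each of these points $(x,y)$, and let $V$ be its toric quotient for the character $(0,1,2)$. By \cite[Chapters 14, 15]{CLS11}, $V$ has class group $\bZ^3$. The segments joining the eight points cut their convex hull into cells, and the small modifications of $V$ correspond to the cells which meet the interior. The cell of $V$ is the segment from $(0,0)$ to $(0,1)$, so $N^1(V)$ is the plane $x=0$.

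An MMP for the class $(0,5,1)$ leads from $V$ to the cell containing $(0,11/4)$. This cell has an edge on the line through $(1,2)$ and $(-1,5)$, and that edge misses the axis $x=0$. The corresponding flipping contraction continues the MMP, and its target $Y$ has $\sigma_Y=\{0\}$.

The reflection $x\mapsto-x$ induces an involution $\iota$ of $V$. Let $X$ be the quotient of $V\times\bC^*$ by $(\iota,-1)$, and let $T=\bC^*/\{\pm1\}$. All fibers of $X\to T$ are isomorphic to $V$. The $\iota$-invariant classes form exactly the plane $N^1(V)$. Hence $N^1(X/T)=N^1(X_t)$ and $X$ is $\bQ$-factorial. So $\sigma_{Y'}\neq\{0\}$ for every small modification $Y'$ of $X/T$. The cone $\{0\}$ is thus a term of \eqref{eq: MCD} for the fibers, but only a face of a term for $X/T$.
\end{remark}

\end{document}
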